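# Closed Form Evaluations of the Two-Particle Distribution in the Calogero–Sutherland Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The static two-particle distribution of the Calogero–Sutherland model is evaluated in terms of Bessel functions and the sine integral at the couplings $\lambda=3/2,\,2/3,\,1/3$, that is, for the log-gas at $\beta=3,\,4/3,\,2/3$. We also prove that these, together with the known cases $\beta=1,2,4,6$, are the only real $\beta>0$ for which the structure function can be expressed by quadratures.

## 1 Introduction

The Calogero–Sutherland model describes particles on a ring with an inverse square interaction of strength proportional to $\lambda(\lambda-1)$. The square of its ground state is the circular $\beta$-ensemble with $\beta=2\lambda$. For $\lambda=p/q$, Ha [1] wrote the density correlation in the thermodynamic limit as a $(p+q)$-fold integral. Forrester [2] related integrals of this type to those of Dotsenko and Fateev [3], and conjectured a $(2p+2q-2)$-fold integral for the static two-particle distribution. Integral formulas for all static correlations at rational coupling were later given by Okounkov [4]. Probabilistic representations valid for every $\lambda>0$ have recently been found [5,6].

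Formulas in terms of functions of one variable are much rarer. They are classical for $\lambda=1/2,1,2$ [11]. To our knowledge the only other case is $\lambda=3$, solved by Qiu, Qu, Yuan, Valkó and Venancio [8]. Their method uses a system from [5] which is finite only for integer $\lambda$ (see also [9] for differential equations at integer $\lambda$).

In this paper we obtain such formulas at three new couplings and show that the list is then complete. The results are stated in Section 2 and proved in Sections 3 and 4.

## 2 The static correlations

### 2.1 Known results

Let $\rho$ be the density. Write the limiting two-particle distribution at separation $x/2\pi\rho$ as $\rho^2g(x)$, and define the structure function by
$$S(k)=1+\frac1{2\pi}\int_{-\infty}^\infty (g(x)-1)e^{-ikx}\,dx .$$
Put $\gamma=1/\lambda$. We use three sets of results.

**(i)** The finite-size distributions converge to $g$, and [6, Theorem 1.8], [7, Theorem 1.1]
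$$g(x)\sim \frac{\lambda^{2\lambda}\Gamma(1+\lambda)^3}{\Gamma(1+2\lambda)\Gamma(1+3\lambda)}\,x^{2\lambda}\quad(x\to0^+),\qquad g(x)=1+O(x^{-\min(2,2\gamma)})\quad(x\to\infty).\tag{2.1}$$

**(ii)** Let $Z$ be a complex Brownian motion, and let $\alpha$ solve
$$d\alpha=\tfrac12\lambda xe^{\lambda \sigma/2}d\sigma-\lambda\sin\alpha\,d\sigma+{\rm Re}[(e^{-i\alpha}-1)dZ].$$
The solution is taken as the limit of those started from $0$ at a time tending to $-\infty$. Qu and Valkó [5] showed that $Q_n(x)=\mathbb E\,e^{in\alpha(0)}$ satisfies
$$g=1+2\sum_{n\ge1}c_n{\rm Re}\,Q_n,\qquad c_n=\frac{(-\lambda)_n}{(1+\lambda)_n},\tag{2.2}$$
$$x(Q_n'-inQ_n)=\ell_nQ_{n-1}-\theta_nQ_n+m_nQ_{n+1},\tag{2.3}$$
where $\sum|c_n|<\infty$ and
$$\theta_n=2\gamma n^2,\qquad \ell_n=n(\gamma n+1),\qquad m_n=n(\gamma n-1).$$

**(iii)** For rational $\lambda$, the function $\mathsf f(k;\lambda)=\lambda S(k)/k$, $k>0$, extends analytically to $k=0$ and satisfies [10]
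$$\mathsf f(k;\lambda)=\mathsf f(-k/\lambda;1/\lambda).\tag{2.4}$$

### 2.2 Closed forms

For $\lambda=p/q$ in lowest terms, put
$$t=px/2,\qquad s(t)=\frac{\sin t}t,\qquad {\rm Si}(t)=\int_0^ts(y)\,dy.$$
The classical formulas are $g=1-s^2$ for $\lambda=1$, and $g=1-s^2+s'\sigma$ with $\sigma={\rm Si}$ for $\lambda=2$ and $\sigma={\rm Si}-\pi/2$ for $\lambda=1/2$.

Define
$$K(t,y)=\frac\pi9\Big(J_{1/6}(t/3)J_{-1/6}(y/3)-J_{-1/6}(t/3)J_{1/6}(y/3)\Big),$$
and for $c=0$ or $\infty$,
$$\mu_c(t)=t^{1/6}\int_c^tK(t,y)\,y^{5/6}\Big(24s'(y)+\frac{12s(y)}y\Big)dy,\qquad \chi_c(t)=4t^{5/6}\int_c^tK(t,y)\,y^{1/6}s(y)\,dy .$$
By variation of constants, these solve the case $\epsilon=1$ of
$$9\mu''+6\mu'/t+\mu=\epsilon(24s'+12s/t),\tag{2.5a}$$
$$9\chi''-6(\chi/t)'+\chi=4\epsilon s.\tag{2.5b}$$
The functions $\mu_0$ (odd) and $\chi_0$ (even) are entire. Integration by parts shows that $\mu_\infty$, $\chi_\infty$ and their derivatives are $O(1/t)$ at infinity.

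**Theorem 1.** *For $x>0$,*
$$g=1+3s^2+\mu_0s'-2\mu_0's+3(3s'-\mu_0'')({\rm Si}-\pi/2)\qquad(\beta=3),\tag{2.6}$$
$$g=1+3s^2+\mu_\infty s'-2\mu_\infty's+3(3s'-\mu_\infty'')\,{\rm Si}\qquad(\beta=4/3),\tag{2.7}$$
$$g=1-s^2+\chi_\infty s+3\chi_\infty's'\qquad(\beta=2/3),\tag{2.8}$$
$$g=1-s^2+\chi_0s+3\chi_0's'\qquad(\beta=6).\tag{2.9}$$

Formula (2.9) is a shorter form for the function evaluated in [8]. The other three are new.

To state the converse, let $\mathcal B$ be the smallest vector space of functions on $(0,\infty)$ with the following properties.

- It contains the constants.
- It is closed under differentiation and under multiplication by $x^{\pm1}$ and $e^{i\omega x}$, $\omega$ real.
- If $\psi\in\mathcal B$, it contains every solution of $\phi''+c\phi'/x+\omega^2\phi=\psi$, for any constant $c$ and real $\omega$.

A function is *Liouvillian* if it can be built from rational functions in finitely many steps by arithmetic, solving algebraic equations, exponentiation and integration.

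**Theorem 2.** *For real $\beta>0$ the following are equivalent.*

*(a) $\beta\in\{2/3,\ 1,\ 4/3,\ 2,\ 3,\ 4,\ 6\}$.*

*(b) $g\in\mathcal B$.*

*(c) $S(k)$ is Liouvillian on some interval $(0,\delta)$.*

Remark: Theorem 2 does not exclude formulas involving higher hypergeometric functions at other couplings.

## 3 Calculation of $g$ for $\lambda=3/2,\ 2/3,\ 3,\ 1/3$

Throughout this section $\{p,q\}$ is $\{3,2\}$ or $\{3,1\}$, and we write $u=1/t$ and $\partial=d/dt$.

### 3.1 Singular vectors

We recall some facts on the Virasoro algebra with central charge $13-6(\lambda+1/\lambda)$ [12]. A Verma module has, up to scale, at most one singular vector in each degree.

Let $\nu=m-\lambda n$ with integers $m,n\ge0$. The module of weight $\nu(\nu+2-2\lambda)/4\lambda$ has a singular vector
$$\Sigma_{m,n}(\lambda)=L_{-1}^{(m+1)(n+1)}+\cdots,$$
whose coefficients are Laurent polynomials in $\lambda$. This operator annihilates the vector $1$ of the Fock module $\mathbb C[\mathsf a_1,\mathsf a_2,\dots]$, on which
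$$L_{-j}=\sum_{i\ge1}i\,\mathsf a_{i+j}\frac{\partial}{\partial\mathsf a_i}+\lambda\sum_{i=1}^{j-1}\mathsf a_i\mathsf a_{j-i}+\big((1-\lambda)(j-1)-\nu\big)\mathsf a_j .\tag{3.1}$$

For $\tau=\lambda^{\pm1}$ and weight $(r^2-1)\tau/4-(r-1)/2$, the singular vector of degree $r$ is explicit [13]. Starting from the highest weight vector $f_0$, set
$$j(r-j)f_j=\sum_{i=1}^j(-\tau)^{i-1}L_{-i}f_{j-i}\qquad(1\le j<r).\tag{3.2}$$
The singular vector $D_r^\tau f_0$ is the r.h.s. with $j=r$.

At $\lambda=p/q$ the vector $\Sigma_{p,q}$ lies in the module of weight $0$. For $\{3,1\}$ there is a chain of singular vectors of weights $0,1,8$. For $\{3,2\}$ there are chains $0,1,5,12$ and $0,2,7,12$. By uniqueness, $\Sigma_{p,q}=\mathcal DL_{-1}$, where up to constants
$$\mathcal D=D_7^{1/3}\quad\text{for }\{3,1\},\tag{3.3a}$$
$$\mathcal D=D_7^{2/3}D_4^{2/3},\qquad \mathcal DL_{-1}=D_5^{3/2}D_5^{2/3}D_2^{2/3}\quad\text{for }\{3,2\}.\tag{3.3b}$$

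The use of singular vectors for $\beta$-ensembles is standard (see e.g. [14]). The idea of differentiating one at a degenerate weight, used next, is borrowed from [15].

**Proposition 1.** *We have $\mathcal Dg=0$ for $t>0$, where $L_{-j}$ acts as*
$$(-1)^{j-1}\,\partial\circ u^{j-1}-\delta_{j,2}/pq.\tag{3.4}$$

**Proof.** Apply $\Sigma_{p,q}(\lambda)$ to $1$ with $\nu=p-\lambda q$, and differentiate at $\lambda=p/q$. Since $L_{-1}1=-\nu\mathsf a_1$, we obtain at $\nu=0$
$$\mathcal D\,\mathsf a_1=\mathcal R\,1\tag{3.5}$$
for some polynomial $\mathcal R$ in the $L_{-j}$.

Take $N+1$ particles on a circle with centre $z_0$, one of them fixed at $z_1$. Give each particle charge $e_a=1$, and give the centre charge $e_0=-N/2-1/2\lambda$. On the ordered sector, the ground state density of the free particles is a constant multiple of
$$\Omega=\prod_{a<b}(z_a-z_b)^{2\lambda e_ae_b}.$$
For $z$ off the circle and a homogeneous polynomial $P$, let $I_P=\int P\,\Omega$, with $\mathsf a_j=\sum_ae_a(z_a-z)^{-j}$. Then $I_P$ is invariant under translation of $(z,z_0,z_1)$ and homogeneous of degree $-1-\deg P$. In particular $I_1\propto(z_1-z_0)^{-1}$.

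Assign to $z_a$ the weight $h_a=\lambda e_a^2+(1-\lambda)e_a$, which is $1$ for a particle. The Lie derivative of $P\Omega$ along $(\zeta-z)^{1-j}\partial_\zeta$ is then $-(L_{-j}P)\Omega$, by (3.1) with $\nu=0$. The free particles contribute total derivatives, and there are no boundary terms because $\Omega$ vanishes at collisions. Hence
$$I_{L_{-j}P}=\sum_{a=0,1}\Big(\frac{(j-1)h_a}{(z_a-z)^j}-\frac1{(z_a-z)^{j-1}}\frac\partial{\partial z_a}\Big)I_P .\tag{3.6}$$

Put $z_0=0$ and $z_1=1$ after differentiating. By homogeneity, (3.6) is an ordinary differential operator in $z$. Thus (3.5) is a differential equation for $I_{\mathsf a_1}$, whose r.h.s. is the same rational function inside and outside the circle. The jump of $I_{\mathsf a_1}$ across the circle therefore solves the homogeneous equation. At $z=e^{ix/N}$ this jump is proportional to $z^{-1}$ times the finite-size two-particle distribution.

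Since $h_0\sim\lambda N^2/4$, the operator (3.6) multiplied by $(i/N)^j$ converges for $x>0$ to
$$(-1)^{j-1}\partial_x\circ x^{1-j}-\delta_{j,2}\lambda/4.$$
We pass to the limit in the sense of distributions and set $t=px/2$. The limiting equation has no singular point in $t>0$, so $g$ is a classical solution. ∎

Note that the equation is unchanged by $p\leftrightarrow q$.

To make it explicit, insert (3.4) in (3.2), and put $E_j=f_j+\tau uE_{j-1}$ and $\omega^2=\tau/pq$. Then $D_r^\tau E_0=0$ is equivalent to
$$E_j'=(j+1)(r-1-j)(E_{j+1}-\tau uE_j)-\omega^2(E_{j-1}-\tau uE_{j-2}),\qquad 0\le j<r,\tag{3.7}$$
with $E_{-1}=E_{-2}=0$. The origin is a regular singular point of $D_r^\tau$, with exponents $j-\tau(j+1)(r-1-j)$. By (3.3), the positive exponents of $\mathcal D$ are
$$2/3,\ 3,\ 6\quad\text{for }\{3,1\};\qquad 4/3,\ 3,\ 5,\ 10\quad\text{for }\{3,2\}.\tag{3.8}$$
All are simple. So the solutions vanishing at the origin form a space of dimension at most three and four respectively.

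### 3.2 Solution of the differential equation

**Proposition 2.** *For $\{3,1\}$ and any solution $\chi$ of (2.5b), $\mathcal D$ annihilates*
$$G[\chi]=\epsilon(1-s^2)+\chi s+3\chi's'.$$
*For $\{3,2\}$, any solution $\mu$ of (2.5a) and any primitive $\sigma$ of $s$, it annihilates*
$$G[\mu,\sigma]=\epsilon(1-6s^2)+(\mu s+3\eta\sigma)',\qquad \eta:=3\epsilon s-\mu'.$$

This is a direct calculation, given in the appendix.

**Proof of Theorem 1.** *The case $\{3,1\}$.* Write $\chi=\epsilon\chi_\infty+h$, where $h$ is a combination of the homogeneous solutions $t^{5/6}J_{\pm1/6}(t/3)$. If $h\sim Ct^{1/3}\cos(t/3+\varphi)$ at infinity, then
$$G[\chi]=\epsilon+Ct^{-2/3}\sin(2t/3-\varphi)+O(t^{-5/3}).$$
So the $G[\chi]$ form a three-dimensional space. They all vanish at $0$, so by (3.8) and (2.1) $g$ is one of them, with $\epsilon=1$.

For $\lambda=1/3$, (2.1) forces $C=0$, which gives (2.8).

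For $\lambda=3$, note first that $G[\chi_0]$ is even and entire, and hence $O(t^6)$ by (3.8). The homogeneous solution $t^{2/3}+\cdots$ contributes $\frac13t^{2/3}+\cdots$. The odd homogeneous solution contributes a non-zero odd function, whose order must be $t^3$ by (3.8). As $g=O(t^6)$, we obtain (2.9).

*The case $\{3,2\}$.* Let $\eta_0=3s-\mu_0'$, and write $\mu_0=\mu_\infty+h_0$. Consider
$$G=G[\epsilon\mu_\infty+h,{\rm Si}]+b\,\eta_0',$$
where $h$ is a combination of $t^{1/6}J_{\pm1/6}(t/3)$ and $b$ is a constant. These functions solve $\mathcal DG=0$, since $b\eta_0'$ arises from changing the constant in $\sigma$. Their series expansions show that they vanish at $0$.

At infinity $\mu_\infty=-3\cos t/t+O(t^{-2})$, and this expansion may be differentiated. If $h\sim Ct^{-1/3}\cos(t/3+\varphi)$, we find
$$G=\epsilon-\Big(\frac{3\pi}2h+bh_0\Big)''+\frac23Ct^{-4/3}\cos(2t/3-\varphi)+O(t^{-2}).\tag{3.9}$$
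The second term either vanishes identically or oscillates with amplitude of order $t^{-1/3}$. Also $\eta_0=1-t^4/2520+\cdots$ is not constant. So these functions form a four-dimensional space, and $g$ belongs to it with $\epsilon=1$.

Let $\kappa(h)$ be the coefficient of $t^{1/3}$ in $h$ at the origin. The non-entire part of $G$ begins with
$$\tfrac2{27}\big(\kappa(h)-\kappa(h_0)\big)t^{4/3}.\tag{3.10}$$

For $\lambda=2/3$, (2.1) and (3.9) give $h=0$ and $bh_0=0$. Since $g$ is of exact order $t^{4/3}$, (3.10) shows that $\kappa(h_0)\ne0$. Hence $b=0$, which gives (2.7).

For $\lambda=3/2$, the bound $g=O(t^3)$ gives $\kappa(h)=\kappa(h_0)$, and we have just seen that this is non-zero. The bound $g-1=O(t^{-4/3})$ gives $\frac{3\pi}2h+bh_0=0$. Hence $b=-3\pi/2$ and $h=h_0$, which gives (2.6). ∎

Remark: The odd part of (2.6) is $-\frac{3\pi}2\eta_0'=9\pi x^3/1120+\cdots$. This agrees with the constant in (2.1), whose value was not used in the proof.

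**Corollary 1.** *In Theorem 2, (a) implies (b), and (b) implies (c).*

**Proof.** The space $\mathcal B$ is closed under taking primitives, so it contains $s$, ${\rm Si}$ and $\mu_c$. A primitive $X$ of $\chi_c$ satisfies $9X''-6X'/t+X=4\,{\rm Si}+{\rm const}$, so $\chi_c\in\mathcal B$. Applying the l.h.s. of (2.5a) to $\mu_c\sigma$ gives an element of $\mathcal B$. Hence $\mu_c\sigma$ lies in $\mathcal B$, and so does $\mu_c''\sigma=(\mu_c\sigma)''-2\mu_c's-\mu_cs'$. This proves (b) in all seven cases.

Elements of $\mathcal B$ and their derivatives have at most power growth at $0$ and $\infty$. They therefore have Laplace transforms, defined up to a polynomial. Each operation defining $\mathcal B$ acts on the transform as a shift, a derivative, a primitive, a multiplication by the variable, or the solution of a first order linear equation. The transforms are thus Liouvillian, with finitely many singular points. Finally, $S-1$ is obtained by adding two boundary values of the transform of $g-1$. ∎

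## 4 Analytic continuation of the structure function

It remains to show that (c) implies (a). We do this by computing part of the monodromy of $S$.

### 4.1 A Fuchsian system

The Fourier transform of (2.3) is
$$\big((k-n)f_n\big)'=\theta_nf_n-\ell_nf_{n-1}-m_nf_{n+1}.\tag{4.1}$$
For each $j\ge0$ it has a Frobenius solution
$$\psi^{(j)}_n(k)=\sum_{i\ge0}A_{n,i}\frac{(k-j)^{\theta_j-1+i}}{\Gamma(\theta_j+i)},\qquad A_{n,0}=\delta_{n,j},\tag{4.2}$$
determined by
$$(\theta_j+i-\theta_n)A_{n,i}+(j-n)A_{n,i+1}=-\ell_nA_{n-1,i}-m_nA_{n+1,i}.$$

The $A_{n,i}$ are polynomials in $\gamma$ and vanish for $|n-j|>i$. Induction gives $|A_{n,i}|\le C^ii!$, locally uniformly in $\gamma$. So (4.2) converges for small $k-j$. In every case $\psi_0^{(j)}=0$. We write $\tilde\psi^{(j)}$ for the same series with the prefactor $(k-j)^{\theta_j-1}$ replaced by $(j-k)^{\theta_j-1}$.

Regard a sequence with $f_0=0$ as a functional on power series, $\langle f,r^n\rangle=f_n$. Put
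$$D=r\partial_r,\qquad \mathsf L=\gamma r^{-1}(1-r)^2D^2+(r^{-1}-r)D,$$
and define $R_kr^n=r^n/(n-k)$ for $n\ge1$, with $R_k1=0$. Then (4.1) reads $\langle f',\phi\rangle=\langle f,(1+\mathsf L)R_k\phi\rangle$. Since $DR_k\phi=\phi-\phi(0)+kR_k\phi$, we have
$$(1+\mathsf L)R_k\phi=\gamma(1-r)^2\phi'+\mathsf K_k\phi,$$
$$\mathsf K_k\phi=R_k\phi+r^{-1}(1-r)\big(1+r+\gamma k(1-r)\big)\big(\phi-\phi(0)+kR_k\phi\big).$$

After a Taylor polynomial is subtracted from $\phi$, we may write $R_k\phi(r)=\int_0^1y^{-k-1}\phi(yr)\,dy$. Hence $\mathsf K_k$ is bounded on $H^\infty(\Delta)$ for every bounded disc $\Delta$ containing $0$. It has a simple pole at each positive integer $k=n$, with a residue of rank one and trace $\theta_n-1$.

The unbounded term generates translations of $w=r/(1-r)$, and so can be removed. Let $U$ be a disc on the $w$-sphere. Suppose that, for all $k$ in some domain, $U+\gamma(k-k_0)$ corresponds to a bounded disc $\Delta_k\ni0$ of the $r$-plane. For $\Phi\in H^\infty(U)$, put $\phi_k(r)=\Phi(w-\gamma(k-k_0))$. Then (4.1) becomes
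$$\frac d{dk}\langle f,\phi_k\rangle=\langle f,\mathsf K_k\phi_k\rangle .\tag{4.3}$$
This is a linear equation in the fixed Banach space $H^\infty(U)^*$, with bounded coefficient. The coefficient is holomorphic in $(k,\gamma)$ away from the poles, since it is locally bounded and is holomorphic for each fixed $\Phi$ and evaluation point.

For $|\gamma|<1$ we may take $U=\{|w|<1/2\}$, $k_0=j+1/2$, and the domain
$$\Omega_j=\{|k-k_0|<1/2+\delta\},\qquad |\gamma|(1+2\delta)<1.$$
So $\psi^{(j)}$ and $\tilde\psi^{(j+1)}$ continue along all paths in $\Omega_j$ that avoid $j$ and $j+1$, and they depend holomorphically on $\gamma$.

With this choice each $\Delta_k$ lies in ${\rm Re}\,r<1/2$. There the hypergeometric series $\mathsf C(r)=\sum_{n\ge1}c_nr^n$ continues holomorphically. For $\lambda>1$ the scalar functions
$$\Psi_j=\langle\psi^{(j)},\mathsf C\rangle,\qquad\tilde\Psi_j=\langle\tilde\psi^{(j)},\mathsf C\rangle$$
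therefore continue in the same way.

**Proposition 3.** *For every $\lambda>0$ and small $k>0$, $S=1+\Psi_0$. Moreover (2.4) holds for all real $\lambda>0$.*

**Proof.** In Stratonovich form, $e^{i\alpha}$ solves a Riccati equation. The only term containing $x$ is a positive multiple of $ixe^{i\alpha}$, and the other terms generate automorphisms of the unit disc. For ${\rm Im}\,x\ge0$, the solution started at a finite time therefore stays in the closed disc, and it is holomorphic in $x$. Passing to the bounded limit gives $Q_n=\int e^{ikx}f_n(k)\,dk$, with $f_n$ a distribution supported in $k\ge0$.

Since $|Q_n|\le1$, the sequence $(f_n)_{n\ge1}$ is a distribution with values in $H^\infty(|r|<3/2)^*$. Choose $k_0=0$, and let $U$ correspond to $|r|<2$. Near $k=0$, $f$ satisfies (4.3) with an added source, coming from $Q_0=1$, which makes $f_1$ jump by $\ell_1$. An ordinary differential equation has only one such solution vanishing for $k<0$. Since $\psi^{(0)}_n(0)=\ell_1\delta_{n,1}$, we get $f=\psi^{(0)}$ for small $k>0$. Now (2.2) gives $S=1+\Psi_0$.

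The Taylor coefficients of $\Psi_0$ are rational functions of $\lambda$ without poles in $\lambda>0$. So (2.4) extends from rational to real $\lambda$. ∎

### 4.2 Connection coefficients from a Selberg integral

**Proposition 4.** *Let $|\gamma|<1$, and put*
$$(z_1,z_2,z_3,z_4)=\big(j\gamma,\ (j+1)\gamma,\ j\gamma-1,\ (j+1)\gamma+1\big),$$
$$F_j=\frac{\pi\gamma}{\sin\pi\gamma}\,\frac{\ell_{j+1}}{\prod_i\Gamma(1-z_i)},\qquad B_j=\frac{\pi\gamma}{\sin\pi\gamma}\,\frac{m_j}{\prod_i\Gamma(1+z_i)}.\tag{4.4}$$
*Then for $k$ slightly larger than $j+1$ (with $j\ge0$),*
$$\psi^{(j)}(k+i0)-\psi^{(j)}(k-i0)=2\pi iF_j\,\psi^{(j+1)}(k),\tag{4.5a}$$
*and for $k$ slightly smaller than $j$ (with $j\ge1$),*
$$\tilde\psi^{(j+1)}(k-i0)-\tilde\psi^{(j+1)}(k+i0)=2\pi iB_j\,\tilde\psi^{(j)}(k).\tag{4.5b}$$

**Proof.** Both sides are holomorphic in $|\gamma|<1$. It therefore suffices to treat $\gamma=1/M$ for all large integers $M$. (Continuation from integer couplings is also used in [7].)

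For such $\gamma$ we have $0<\theta_{j+1}<1$, and likewise $0<\theta_j<1$ when $j\ge1$. Frobenius theory for (4.3) then shows that each jump is a multiple of the stated solution. Since $m_M=0$, the multiple can be read off from the closed system for $f_0,\dots,f_M$.

We embed this finite system in a family, namely (4.1) for $0\le n\le M$ with
$$\ell_n=n\big(a+\gamma(M-n)\big),\qquad m_n=(M-n)(b+\gamma n),$$
$$\theta_n=c+nb+(M-n)a+\gamma\big(n(n-1)+(M-n)(M-n-1)\big).\tag{4.6}$$
Our system is the case $a=-2$, $b=0$, $c=M+1$, $\gamma=1/M$, after the change $f_n\to(-1)^nf_n$. The family (4.6) is of the type governing the trace of the Jacobi ensemble [16]. We will prove (4.5) for the whole family, with $F_j,B_j$ given by (4.4) and
$$(z_1,z_2,z_3,z_4)=\big(b+j\gamma,\ (j+1)\gamma,\ -(M-j)\gamma,\ -a-(M-j-1)\gamma\big).\tag{4.7}$$
This specializes to the assertion. The solutions (4.2) are entire in $a,b,c,\gamma$, so we may take these parameters large and positive.

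Let $\phi_n$ be the average of $y_1\cdots y_n(1-y_{n+1})\cdots(1-y_M)$ over permutations. For $j<k<j+1$, set
$$I_n^{(j)}=\frac1{\Gamma(c)}\int\phi_n\,\Big(k-\sum y_i\Big)^{c-1}\prod_i y_i^{a-1}|1-y_i|^{b-1}\prod_{i<l}|y_i-y_l|^{2\gamma}\,dy .$$
The region of integration is $y_1>\dots>y_j>1>y_{j+1}>\dots>y_M>0$, $\sum y_i<k$.

To see that $I^{(j)}$ solves (4.1) with (4.6), symmetrize the region and integrate by parts along
$$\sum_{i\le n}(y_i-1)\partial_{y_i}+\sum_{i>n}y_i\partial_{y_i}.$$
The terms containing $1/(y_i-y_l)$ with $i\le n<l$ simplify on symmetrizing in $i,l$. They contribute $-\gamma n(M-n)(I_{n-1}^{(j)}+I_{n+1}^{(j)})$, and the remaining terms are immediate.

Next rescale by $k-j$ about the vertex $(1^j,0^{M-j})$. The Laguerre form of Selberg's integral gives $I^{(j)}=\mathcal N_j\psi^{(j)}$, where
$$\mathcal N_j=\binom Mj^{-1}\mathcal S_j(b)\,\mathcal S_{M-j}(a),\qquad\mathcal S_n(a)=\prod_{i=1}^n\frac{\Gamma(a+(i-1)\gamma)\Gamma(i\gamma)}{\Gamma(\gamma)} .$$

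The rescaled integral continues to $k\pm i0$ with $j+1<k<j+2$. There at most one further variable can exceed $1$. If it also overtakes $l$ of the first $j$ variables, the integrand acquires the phase $e^{\mp i\pi(b-1+2\gamma l)}$. Summing over $l$, as in the contour arguments of [3], shows that the jump of $I^{(j)}$ is
$$2i\sum_{l=0}^j\sin\pi(b+2\gamma l)\;I^{(j+1)}=2i\,\frac{\sin\pi(b+j\gamma)\,\sin\pi(j+1)\gamma}{\sin\pi\gamma}\,I^{(j+1)} .$$
Also
$$\frac{\mathcal N_{j+1}}{\mathcal N_j}=\frac{\Gamma(b+j\gamma)\,\Gamma(1+(j+1)\gamma)}{\Gamma(a+(M-j-1)\gamma)\,\Gamma(1+(M-j)\gamma)} .$$
The reflection formula for the gamma function now gives (4.5a) with (4.7). The symmetry $k\to M-k$, $n\to M-n$, $a\leftrightarrow b$ gives (4.5b). ∎

From (4.4),
$$F_0=\frac{(1+\gamma)\Gamma(1+\gamma)}{\Gamma(-\gamma)},\qquad 4\pi^2F_jB_j=\frac{4\sin^2\pi j\gamma\,\sin^2\pi(j+1)\gamma}{\sin^2\pi\gamma}.\tag{4.8}$$

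Remark: For $\lambda=2$ we have $c_1F_0=1/4$. This matches the logarithm in the classical result $S=\frac k2-\frac k4\log|1-k|$.

### 4.3 The monodromy group

**Proof that (c) implies (a).** By (2.4) we may assume $\lambda>1$. Suppose that $S$ is Liouvillian near $0$, and that $\gamma\in(0,1)$ is not $1/2$, $1/3$ or $2/3$. We derive a contradiction.

All branches of a Liouvillian function are Liouvillian [17], and so are their linear combinations. By (4.8), $F_0\neq0$ and $F_1\ne0$. Proposition 3 and (4.5a) then show that $\Psi_1$ and $\Psi_2$ are Liouvillian. Neither vanishes identically, since $\Psi_j\sim c_j(k-j)^{\theta_j-1}/\Gamma(\theta_j)$.

By (4.5), the loops around $j$ and $j+1$ act on the pair $(\Psi_j,\tilde\Psi_{j+1})$ by
$$T_j=\begin{pmatrix}e^{2\pi i\theta_j}&2\pi iB_je^{i\pi\theta_j}\\0&1\end{pmatrix},\qquad T_{j+1}=\begin{pmatrix}1&0\\2\pi iF_je^{i\pi\theta_{j+1}}&e^{2\pi i\theta_{j+1}}\end{pmatrix}.$$
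Normalize these to determinant one, and let $\mathcal G_j$ be the group they generate. The traces of the two generators and of their product are
$$X=2\cos\pi\theta_j,\qquad Y=2\cos\pi\theta_{j+1},\qquad Z=2\cos\pi(\theta_{j+1}-\theta_j)-4\pi^2F_jB_j .$$
The group is reducible exactly when $Z=2\cos\pi(\theta_{j+1}\pm\theta_j)$.

Let $j$ be $1$ or $2$, and suppose $\mathcal G_j$ is irreducible. Then $\Psi_j$ and $\tilde\Psi_{j+1}$ are linearly independent and both are Liouvillian. They solve a second order equation with coefficients meromorphic on $\Omega_j\setminus\{j,j+1\}$. The differential Galois group of this equation contains the monodromy group, and by Kolchin's theorem it has a solvable subgroup of finite index. The classification of such subgroups of $SL_2(\mathbb C)$ [18] leaves two possibilities.

1. $\mathcal G_j$ is imprimitive, in which case at least two of $X,Y,Z$ vanish.
2. $\mathcal G_j$ is finite, with projective image $A_4$, $S_4$ or $A_5$.

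Take $j=1$ and put $v=2\cos2\pi\gamma$. Then
$$X=v,\qquad Y=v^4-4v^2+2,\qquad Z=(v+2)(v^2-v-1)-2 .$$
We have $F_1B_1\ne0$ and
$$Z-2\cos10\pi\gamma=8\sin2\pi\gamma\,\sin3\pi\gamma\,\cos5\pi\gamma .$$
So $\mathcal G_1$ is irreducible unless $\gamma$ has denominator $10$. We set that case aside for the moment.

Possibility 1 cannot occur. If $X=0$ then $Y=2$ and $Z=-4$. Also $Y$ is an irreducible quartic in $v$, so it shares no root with the cubic $Z$.

In possibility 2, $e^{4\pi i\gamma}$ has order at most five. So $\gamma$ has denominator $p=4,5,6$ or $8$. In each case the Galois conjugate $2\cos(2\pi/p)$ of $v$ satisfies $v^2-v-1<0$. Hence $Z$ has a conjugate less than $-2$, and it cannot be the trace of an element of finite order.

Finally, if $\gamma$ has denominator $10$, take $j=2$. Then $\theta_3-\theta_2=10\gamma$ is an odd integer and $F_2B_2>0$, so $Z<-2$. Also $X=2\cos8\pi\gamma\ne0$. Thus $\mathcal G_2$ is irreducible, infinite and not imprimitive, which is again a contradiction. This completes the proof of Theorem 2. ∎

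## Appendix

Here we prove Proposition 2.

### The case $\{3,1\}$

Let $Q_n$, $|n|\le3$, be any solution of (2.3) with $\lambda=3$, $Q_0=\epsilon$ and $Q_{-n}=\overline{Q_n}$. Define a linear functional by $\langle e^{in\alpha}\rangle=Q_n$. Then (2.3) reads
$$x\langle\phi\rangle'=\big\langle x\phi'+\tfrac13\big((2-2\cos\alpha)\phi''-6\sin\alpha\,\phi'\big)\big\rangle .$$
It follows that
$$E_j=\frac{\langle\sin^{6-j}(\alpha/2)\cos^j(\alpha/2)\rangle}{3^jj!}$$
solves (3.7) with $r=7$ and $\tau=1/3$. Moreover $E_0$ is a multiple of $\epsilon+2{\rm Re}\sum_{n=1}^3c_nQ_n$. So it suffices to write $G[\chi]$ in this last form, for real $\chi$ and $\epsilon$.

Put $z=it$ and $v=1/z$, and let a dot denote $d/dz$. Set
$$a=\epsilon\sinh z,\qquad d=\epsilon e^{-z},\qquad\xi=3\dot\chi.$$
Then $\dot a=a+d$, and (2.5b) becomes $3\dot\xi=2v\xi+(1-6v^2)\chi-4va$.

In terms of $y_m=2e^{-z}\sum_{n=1}^3n^mc_nQ_n$, the system (2.3) is
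$$\begin{aligned}&3\dot y_0+(3+6v)y_0+6vd=2y_1,\\&3\dot y_1+(3+10v)y_1+6vd=2y_2,\\&3\dot y_2+(12v-9)y_2+22y_1+(6v-12)y_0+6vd=0.\end{aligned}$$
Substitution shows that it is solved by
$$\begin{aligned}y_0&=v\chi+(v^2-v)\xi-v^2a+3vd,\\y_1&=(v+2v^2+3v^3-3v^4)\chi-(v+v^2-v^3)\xi-(v^2+2v^3)a+3(v+v^2)d,\\y_2&=(v+6v^2+12v^3)\chi-(v+5v^2)\xi-(v^2+6v^3+3v^4)a+3(v+3v^2+v^3)d .\end{aligned}$$
Finally $\epsilon+{\rm Re}(e^zy_0)=G[\chi]$, as required.

### The case $\{3,2\}$

From (3.2) and (3.4), $9D_2^{2/3}=9\partial^2+6\partial\circ u+1$. Similarly $D_5^\tau\propto\partial\circ\mathcal Q_\tau$, where with $\nabla_m=\partial+m\tau u$ and $\omega^2=\tau/6$,
$$\mathcal Q_\tau=\nabla_4\nabla_6^2\nabla_4+\omega^2(4\nabla_4\nabla_6+4\nabla_6\nabla_4+6\nabla_4\partial+6\partial\nabla_4)+64\omega^4 .$$
Expanding,
$$81t^3\mathcal Q_{2/3}(u^3V)=81V''''+108uV'''+180(1-u^2)V''-312uV'+(64+240u^2)V,\tag{A1}$$
$$t^6\mathcal Q_{3/2}(u^6H)=H''''+6uH'''+5H''-12(u+u^3)H'+(4+6u^2)H.\tag{A2}$$

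Put $b=\sin t$, $a=\epsilon b$ and $A=ab$. Then $A''=2\epsilon-4A$ and $a'b'=\epsilon-A$. Equation (2.5a) becomes
$$\mu'=3ua-\eta,\qquad9\eta'=\mu-6u\eta+3ua'+3u^2a .$$

Let $W'=\epsilon-6u^2A$. Then $U=u\mu b+3\eta\sigma+W$ is a primitive of $G[\mu,\sigma]$. Define
$$V=9t^3D_2^{2/3}U,\qquad R=81\mathcal Q_{2/3}(u^3V).$$
By (3.3b), we must show that $\mathcal Q_{3/2}R'$ is constant.

The derivatives of $V$ have the form
$$V^{(j)}=\mu X_j+\eta Y_j-18a^{(j)}\sigma+(t^3-6t)^{(j)}W+Z_j,$$
where
$$X_{j+1}=X_j'+\tfrac19Y_j,\qquad Y_{j+1}=Y_j'-X_j-\tfrac23uY_j,$$
$$Z_{j+1}=Z_j'+3uaX_j+\tfrac13(ua'+u^2a)Y_j-18ua^{(j)}b+(t^3-6t)^{(j)}(\epsilon-6u^2A).$$
Explicitly,
$$\begin{aligned}X_0&=-3t^2b-12tb'+6b,&Y_0&=9t^2b'-27tb,\\X_1&=-2t^2b'+3tb-6b',&Y_1&=-6t^2b-3tb'-15b,\\3X_2&=4t^2b-4tb'+22b,&Y_2&=-4t^2b'-8tb-10b'+10ub,\\9X_3&=8t^2b'+28tb+44b'+10ub,&3Y_3&=8t^2b-36tb'+50ub'-50u^2b,\end{aligned}$$
$$27X_4=-16t^2b+96tb'-48b+80ub'-80u^2b,$$
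$$9Y_4=16t^2b'+112tb-80b'-160ub-400u^2b'+400u^3b,$$
and
$$\begin{aligned}Z_0&=6\epsilon t^2+24A-6tA',\\Z_1&=\epsilon(t^3-3t)+(6t+27u)A-3A',\\Z_2&=\epsilon(6t^2-16)+(8+4u^2)A+(2t+6u)A',\\3Z_3&=\epsilon(62t+26u)-(8t+58u+14u^3)A+(18-6u^2)A',\\9Z_4&=\epsilon(312-64u^2)-(112+98u^2-76u^4)A-(8t+45u+6u^3)A'.\end{aligned}$$

On substitution in (A1), the terms in $\mu$ and $\eta$ cancel, leaving
$$\begin{aligned}R={}&64W+630(u^3a+12u^4a'-12u^5a)\sigma+\epsilon(1152u+3456u^3+3240u^5)\\&-(192u^3+6354u^5+540u^7)A-(96u^2-459u^4+1350u^6)A' .\end{aligned}$$
Hence
$$H:=t^6R'=\epsilon(64t^6-1344t^4)+630(C\sigma+P_0),$$
where $C=t^3a'-15t^2a-60ta'+60a$ and $P_0$ is given below.

The operator on the r.h.s. of (A2) annihilates $C$. Also $(C\sigma+P_0)^{(j)}=C^{(j)}\sigma+P_j$, where $P_{j+1}=P_j'+ubC^{(j)}$ and
$$\begin{aligned}P_0&=-\epsilon(15t^2+30)+(-t^2+47+6u^2)A+(-7t+12u)A',\\P_1&=\epsilon(-44t+24u)+(11t+12u-12u^3)A+(-\tfrac12t^2+10-6u^2)A',\\P_2&=-\epsilon(t^2+24+36u^2)+(t^2+1+12u^2+36u^4)A+(4t+12u)A',\\P_3&=\epsilon(6t+24u+72u^3)-(5t+18u+24u^3+144u^5)A+(\tfrac12t^2+8+36u^4)A',\\P_4&=\epsilon(t^2+22-24u^2-144u^4)-(t^2+25-18u^2+72u^4-720u^6)A-(t+24u^3+288u^5)A'.\end{aligned}$$

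Thus that operator maps $C\sigma+P_0$ to $\epsilon(256-64t^2)$. It maps $64t^6-1344t^4$ to $256t^6+630(64t^2-256)$. Adding the two contributions gives $\mathcal Q_{3/2}R'=256\epsilon$, which is constant. ∎

## References

[1] Z.N.C. Ha, Phys. Rev. Lett. **73** (1994) 1574; Nucl. Phys. B **435** (1995) 604.

[2] P.J. Forrester, "Integration formulas and exact calculations in the Calogero-Sutherland model", arXiv:cond-mat/9408042.

[3] V.S. Dotsenko and V.A. Fateev, Nucl. Phys. B **251** (1985) 691.

[4] A. Okounkov, "On $n$-point correlations in the log-gas at rational temperature", arXiv:hep-th/9702001.

[5] Y. Qu and B. Valkó, "On the pair correlation function of the Sine$_\beta$ process", arXiv:2509.15446.

[6] T. Assiotis and J. Najnudel, "Moments of C$\beta$E field partition function, Sine$_\beta$ correlations and stochastic zeta", arXiv:2602.08739.

[7] T. Assiotis, "BKT transition for Sine$_\beta$", arXiv:2610.13484.

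[8] S. Qiu, Y. Qu, L. Yuan, B. Valkó and S. Venancio, "The pair correlation function of the Sine$_6$ process", arXiv:2607.26223.

[9] P.J. Forrester, "Differential identities for the structure function of some random matrix ensembles", J. Stat. Phys. **183** (2021).

[10] P.J. Forrester, B. Jancovici and D.S. McAnally, J. Stat. Phys. **102** (2001) 737.

[11] P.J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010.

[12] B.L. Feigin and D.B. Fuchs, in *Representation of Lie Groups and Related Topics*, Gordon and Breach, 1990; K. Iohara and Y. Koga, *Representation Theory of the Virasoro Algebra*, Springer, 2011.

[13] L. Benoit and Y. Saint-Aubin, Phys. Lett. B **215** (1988) 517; M. Bauer, P. Di Francesco, C. Itzykson and J.-B. Zuber, Nucl. Phys. B **362** (1991) 515.

[14] M. Manabe and P. Sułkowski, "Quantum curves and conformal field theory", arXiv:1512.05785.

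[15] Al.B. Zamolodchikov, "Higher equations of motion in Liouville field theory", arXiv:hep-th/0312279.

[16] P.J. Forrester and S. Kumar, "Differential recurrences for the distribution of the trace of the $\beta$-Jacobi ensemble", arXiv:2011.00787.

[17] A. Khovanskii, *Topological Galois Theory*, Springer, 2014.

[18] M. van der Put and M.F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
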